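# Two-Loop Renormalization of Heavy Quarkonium Annihilation to All Orders in $1/m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the two-loop anomalous dimension of the four-quark operators that describe the inclusive annihilation of heavy quarkonia. The result holds to all orders in $1/m$, for both colour channels and for all spins and partial waves. We write out the evolution at dimension six and eight and sum the next-to-leading logarithms.

## 1 Introduction

The inclusive annihilation rate of a heavy quarkonium is a sum of short-distance coefficients multiplied by forward matrix elements of local four-quark operators. This description is due to Mannel and Schuler [1] and to Bodwin, Braaten and Lepage (BBL) [2]. Both groups computed the one-loop mixing of dimension-six into dimension-eight operators, which explains the infrared logarithm in $P$-wave decays.

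Later work enlarged the operator basis and extended parts of the one-loop mixing [3–5]. Beyond one loop, the anomalous dimensions of the leading annihilation currents are known [6–9]. These are diagonal entries of the mixing matrix. The lowest singlet–octet entries can be inferred from chromoelectric correlators [10–12]. To our knowledge the two-loop matrix has not been given, even at dimension eight.

Here we obtain it for every dimension at once. The obstacle is the one met in [1,13]: the anomalous dimension of static quarks diverges when the quark and antiquark velocities become equal. Simply discarding the divergent phase gives the wrong answer at two loops. We show that the correct result is the part of the static anomalous dimension that is even in the modulus of the relative momentum, plus a term fixed by the one-loop phase shift.

We proceed as follows. Section 2 collects the coefficients into one kernel. Section 3 separates its poles from those of the threshold region, using the threshold expansion [14] and the known infrared structure of massive amplitudes [15]. Section 4 contains the main result, eq. (14). Section 5 specializes it to dimensions six and eight, and section 6 applies it to higher partial waves and to the summation of logarithms. Section 7 compares with earlier work. The phase shift is calculated in the appendix.

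## 2 The Annihilation Kernel

Consider $Q(p_1)\bar Q(p_2)\to Q(p_3)\bar Q(p_4)$ for equal masses in the rest frame of the pair. The initial and final relative momenta $\mathbf p,\mathbf p'$ are measured in units of $m$. They obey $\mathbf p^2=\mathbf p'^2=p^2$, and we put $E=\sqrt{1+p^2}$.

Multiply the tree-level matrix element of each four-quark operator, built from symmetrized covariant derivatives, by the absorptive part of its coefficient. The sum is a power series $K(\mathbf p',\mathbf p;\mu)$, which is a matrix in spin and colour. Its terms of degree $n$ belong to operators of dimension $6+n$. Operators containing the total momentum need no separate treatment, because Poincaré invariance fixes their coefficients [4].

Operators with field strengths or light quarks do not appear in $K$. We shall see that they do not feed into its evolution either. We use $\overline{\rm MS}$ subtraction for operators with open indices, and project onto angular momentum afterwards. The coupling $a=\alpha_s(\mu)/\pi$ refers to $n_l$ light flavours.

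Let $t_1^a,t_2^a$ be the $SU(N)$ generators of the quark and antiquark, with $T_F=1/2$. Define

$$t=t_1+t_2,\quad d=t_1-t_2,\quad C=t^2,\quad x=t_1\cdot t_2=\tfrac12C-C_F,\quad \mathcal DK=d^aKd^a. \tag{1}$$

The kernel commutes with $t^a$, so it is a combination of the singlet and octet projectors. In the normalization of BBL, $K=Nf_1P_1+\frac12f_8P_8$. Taking a trace and using $d^2=4C_F-C$ gives

$$\mathcal DP_1=\frac2NP_8,\qquad \mathcal DP_8=4C_FP_1+\frac{N^2-4}{N}P_8. \tag{2}$$

We want the linear map $\gamma$ in $\mu\,dK/d\mu=\gamma K$.

## 3 Separation of Hard and Threshold Singularities

Let $\mathcal M$ be the ultraviolet-renormalized on-shell amplitude with one annihilation vertex, in $4-2\epsilon$ dimensions. According to [15], $Z^{-1}\mathcal M$ is finite, where

$$\ln Z=\frac{\Gamma^{(1)}}{2\epsilon}+\frac{\Gamma^{(2)}}{4\epsilon}-\frac{\beta_0a\,\Gamma^{(1)}}{16\epsilon^2},\qquad \beta_0=\frac{11}3C_A-\frac43T_Fn_l. \tag{3}$$

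Here $\Gamma^{(n)}$ is the order-$\alpha_s^n$ term of the soft anomalous dimension, quoted in section 4.

Near threshold $\mathcal M$ is a sum over hard, soft, potential and ultrasoft regions [14]. The hard loops build the bare kernel $Z_KK$, where $Z_K$ has the form (3) with $\gamma$ in place of $\Gamma$. The other loops build a long-distance factor $\mathcal N$. For well-separated velocities $\mathcal N$ would be trivial and $\gamma$ would equal $\Gamma$. At threshold we need the poles of $\mathcal N$, but only some of them.

Each term of the expansion is a polynomial in the components of $\mathbf p,\mathbf p'$, multiplied by an integer power of $p=|\mathbf p|$ and by logarithms of $p^2$. We call it *even* or *odd* according to that power. This is unambiguous, since $p$ is not a rational function of the components. Counterterms are polynomials and hence even.

Through order $\alpha_s^2$ the long-distance graphs fall into three classes.

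1. **No potential loop.** Route the external momenta along the heavy lines. They then drop out of all denominators, so the graph is scaleless and vanishes.

2. **One potential loop, possibly with a hard or an ultrasoft loop.** These graphs are odd. To see this, assign degree one to $\mathbf p,\mathbf p'$ and the potential three-momentum, and degree two to energies and ultrasoft momenta. After the potential energy integration, every denominator has even degree and is unchanged when the degree-one vectors are reversed. A term of degree $n$ therefore has parity $(-1)^n$ under this reversal. The potential measure has degree $3-2\epsilon$ and the ultrasoft measure has degree $8-4\epsilon$. The integral is thus a tensor of rank $n$ modulo 2, multiplied by an odd power of $p$.

3. **Two potential loops, or a potential loop with a soft correction to the potential.** Only these graphs can be even. No gluon crosses the annihilation vertex in them, so they factorize into an incoming and an outgoing part.

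Class 2 contains every non-vanishing graph with a gluon crossing the vertex. None of these graphs has to be calculated.

Without ultrasoft gluons, the incoming pair obeys a Schrödinger equation in $3-2\epsilon$ dimensions. Its factor $F$ satisfies Watson's theorem [16],

$$F=F^*e^{2i\delta}, \tag{4}$$

where $\delta$ is the real symmetric matrix of phase shifts. Through order $\alpha_s^2$ this is the QCD phase shift, because on-shell ultrasoft one-loop corrections are scaleless. Absorptive contact potentials start at order $\alpha_s^2$ and belong to class 2.

Like any form factor, $F$ is real below threshold. Its one-loop term is therefore $(-p^2-i0)^{1/2-\epsilon}$ times a real matrix. It commutes with its complex conjugate, so (4) gives $\delta^{(2)}={\rm Im}\,(\ln F)^{(2)}$.

The even part of $(\ln F)^{(2)}$ is $(-p^2-i0)^{-2\epsilon}$ times a real matrix, and the imaginary part of this power is $p^{-4\epsilon}\sin2\pi\epsilon$. The even part of $\delta^{(2)}$ is finite, as the appendix shows. Hence

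$$\delta^{(2)}_{\rm even}\equiv\frac\pi2\alpha_s^2\Delta\quad\Longrightarrow\quad(\ln F)^{(2)}_{\rm even}=\frac{\alpha_s^2\Delta}{4\epsilon}+O(\epsilon^0). \tag{5}$$

The outgoing pair gives the same result.

Now apply this reasoning to an operator whose tree-level four-quark matrix element vanishes. Unitarity forces its one-loop term to vanish, and then also its even two-loop term. Field-strength and light-quark operators therefore do not contribute to the evolution of $K$.

It remains to require that $Z^{-1}\mathcal NZ_K$ be finite. Split the one-loop term of $\ln Z$ into its even part $e$ and odd part $o$, and call the one-loop term of $\mathcal N$, which is odd, $n$. At first order we get $(\ln Z_K)^{(1)}=e$. At second order the Baker–Campbell–Hausdorff formula gives

$$(\ln Z_K)^{(2)}+(\ln\mathcal N)^{(2)}-(\ln Z)^{(2)}+[n,e]-\tfrac12[o,e]-\tfrac12[o,n]=\text{finite}. \tag{6}$$

The first two commutators are odd. The third vanishes: $o$ is the Coulomb phase and depends only on $p$ and $x$, both of which are conserved by $n$. The even part of (6) therefore reads

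$$\gamma K=\Gamma_{\rm even}K-\alpha_s^2(\Delta K+K\Delta). \tag{7}$$

Here $\Delta$ acts on the final and initial partial waves, respectively.

## 4 QCD Evolution to All Orders in $1/m$

Ferroglia, Neubert, Pecjak and Yang [15] obtained the two-loop soft anomalous dimension for massive partons. After using colour conservation to absorb the single-parton terms, their result is

$$\Gamma=-\sum_{I<J}T_I\cdot T_J\,G(\beta_{IJ})+\frac{a^2}2\sum_{I<J<K}if^{abc}T_I^aT_J^bT_K^c\,W_{IJK},$$
$$W_{123}=u_{12}(\rho_{13}-\rho_{23})+u_{23}(\rho_{12}-\rho_{13})+u_{13}(\rho_{23}-\rho_{12}). \tag{8}$$

The subscripts on $u$ and $\rho$ indicate the cusp angle $\beta_{IJ}$. Their polylogarithms can be written through

$$\Phi=\int_0^\beta t\coth t\,dt=\tfrac12\Big[\beta^2+2\beta\ln(1-e^{-2\beta})-{\rm Li}_2(e^{-2\beta})+\tfrac{\pi^2}6\Big],\qquad \Psi=\int_0^\beta\Phi(t)\,dt.$$

In terms of these,

$$\rho=\beta\coth\beta-1,\qquad u=2\Phi\coth\beta-\beta^2,$$
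$$h=\Psi\coth^2\beta-\Big(\Phi+\frac{\beta^3}6\Big)\coth\beta+\frac{1+\beta^2}2,$$
$$G=a\rho+a^2(\kappa_0\rho+C_Ah),\qquad \kappa_0=\Big(\frac{67}{36}-\frac{\pi^2}6\Big)C_A-\frac59T_Fn_l. \tag{9}$$

The functions $\rho,u,h$ are power series in $\beta^2$.

In our kinematics $\beta_{13}=\beta_{24}=\beta_-$, $\beta_{14}=\beta_{23}=\beta_+$ and $\beta_{12}=\beta_{34}=b-i\pi$, where

$$\cosh\beta_\pm=1+p^2\pm\mathbf p\cdot\mathbf p',\qquad \sinh(b/2)=p. \tag{10}$$

Functions of $\beta_\pm$ are even, while $b$ is odd. With the even function $\Lambda=\frac12\ln(4\sinh^2b)$, the continuation to the time-like angle is

$$\Phi(b-i\pi)=\Phi(b)-\frac{\pi^2}2-i\pi\Lambda,\qquad \Psi(b-i\pi)=\Psi(b)-\frac{\pi^2b}2-i\pi\int_0^b\Lambda\,db'.$$

Substitution in (9) shows that all imaginary parts are odd. The even parts are

$$\rho\to\rho(b),\qquad u\to u(b)+\pi^2,\qquad h\to h(b)+\frac{\pi^2}2\rho(b). \tag{11}$$

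Each triple of partons contains exactly one time-like pair. Products of two odd terms therefore never occur in $W_{IJK}$.

We turn to the colour algebra. The generators act as $T_{3,4}K=t_{1,2}K$ and $T_{1,2}K=-Kt_{1,2}$. Since $t\cdot d=0$,

$$t_1^aKt_1^a=t_2^aKt_2^a=\tfrac14(C+\mathcal D)K,\qquad t_1^aKt_2^a=t_2^aKt_1^a=\tfrac14(C-\mathcal D)K. \tag{12}$$

For the three-parton terms we use $if^{abc}t_1^at_2^b=[x,t_1^c]=\frac14[C,d^c]$, which gives

$$if^{abc}T_1^aT_2^bT_3^c\,K=\tfrac18\,d^cK[C,d^c]=\tfrac18[\mathcal D,C]K. \tag{13}$$

The triple $(3,4,1)$ gives the same colour factor, and $(1,2,4)$ and $(3,4,2)$ give its negative. The functions $W_{IJK}$ follow the same pattern of signs, so the four terms add.

Inserting (11)–(13) into (7), we arrive at the main result:

$$\boxed{\begin{aligned}\mu\frac{dK}{d\mu}={}&\Big\{-2x\,G_b-\alpha_s^2C_A\,x\,\rho_b+\frac{G_-+G_+}2\,C+\frac{G_--G_+}2\,\mathcal D+\frac{a^2}4W\,[\mathcal D,C]\Big\}K\\&-\alpha_s^2(\Delta K+K\Delta)+O(\alpha_s^3),\\[2pt]W={}&(\pi^2+u_b)(\rho_--\rho_+)+u_+(\rho_b-\rho_-)+u_-(\rho_+-\rho_b).\end{aligned}} \tag{14}$$

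The subscripts denote the real arguments $b$ and $\beta_\pm$. The matrix $\Delta$ is given for arbitrary $p$ by eqs. (A1), (A4), (A5) and (A6). Expanding (14) in the momenta yields the two-loop mixing at any dimension.

The curly bracket is independent of spin and contains all singlet–octet mixing. Two selection rules follow:

- Singlet–octet entries are odd under $\mathbf p'\to-\mathbf p'$.
- The singlet–singlet entry of the bracket does not depend on $\mathbf p\cdot\mathbf p'$, so it cannot change the orbital angular momentum.

## 5 The Operators of Dimension Six and Eight

At threshold $\Delta$ is diagonal, with the values

$$\Delta({}^{2S+1}L_J)=\frac{x^2(1-\xi)-\frac12xC_A}{2L+1}+\frac12xT_F\,\theta. \tag{15}$$

Here $\theta=1$ for the octet ${}^3S_1$ channel and zero otherwise. For spin singlets $\xi=0$. For triplets with $J=L+1,\,L,\,L-1$,

$$\xi=\frac{3L+4}{2(L+1)(2L+3)},\qquad-\frac1{2L(L+1)},\qquad-\frac{3L-1}{2L(2L-1)}.$$

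For colour singlets these are the known current anomalous dimensions [6,7]. The octet values follow from the colour structure found in the appendix.

For $S$ waves we also need the next order in $p^2$. The appendix gives

$$\begin{aligned}\Delta({}^1S_0)&=x^2\Big(1+\frac{p^2}6\Big)-\frac{xC_A}2(1+p^2),\\ \Delta({}^3S_1)&=x^2\Big(\frac13-\frac{p^2}6\Big)-\frac{xC_A}2(1+p^2)+xT_F\theta\Big(\frac12+\frac{p^2}3\Big),\\ \Delta({}^3D_1,{}^3S_1)&=-\sqrt2\,p^2\Big(\frac{x^2}{40}+\frac{xT_F\theta}{12}\Big).\end{aligned} \tag{16}$$

At small angles $G=\frac a3(1+a\kappa)\beta^2$ and $W=-\frac43\pi^2\,\mathbf p\cdot\mathbf p'$. We define

$$\kappa=\Big(\frac{47}{18}-\frac{\pi^2}6\Big)C_A-\frac59T_Fn_l,\qquad \kappa_\pm=\kappa\pm\frac{\pi^2}2C_A. \tag{17}$$

We use the basis of BBL, with colour label $c=1,8$:

- $f_c(S)$ multiplies the dimension-six operator ${}^1S_0$ or ${}^3S_1$.
- $f_c(P)$ multiplies ${}^1P_1$ or any of the ${}^3P_J$, with the same spin.
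- $g_c(S)$ multiplies $p^2$ times the $S$-wave structure.
- $g_c(SD)$ multiplies the triplet tensor $\frac12(p^ip^j+p'^ip'^j)-\frac13p^2\delta^{ij}$.

A dot denotes $\mu\,d/d\mu$, and $\Delta_c$ is the threshold value (15). Then (14) becomes

$$\begin{aligned}
\dot f_c(S)&=-2\alpha_s^2\Delta_c(S)f_c(S),\\
\dot f_1(P)&=-2\alpha_s^2\Delta_1(P)f_1(P)-\frac{4C_F}{3N}a(1+a\kappa_+)f_8(S),\\
\dot f_8(P)&=-2\alpha_s^2\Delta_8(P)f_8(P)-\frac83a(1+a\kappa_-)f_1(S)-\frac{2(N^2-4)}{3N}a(1+a\kappa)f_8(S),\\
\dot g_c(S)&=-2\alpha_s^2\Delta_c(S)g_c(S)+\Big[\frac23(4C_F-C)a(1+a\kappa)-\frac{\alpha_s^2}3\big(xC_A\pm x^2+2xT_F\theta\big)\Big]f_c(S),\\
\dot g_c(SD)&=-\alpha_s^2\big[\Delta_c({}^3S_1)+\Delta_c({}^3D_1)\big]g_c(SD)+\alpha_s^2\Big(\frac{3x^2}{20}+\frac{xT_F\theta}2\Big)f_c({}^3S_1).
\end{aligned} \tag{18}$$

The upper sign applies to ${}^1S_0$ and the lower to ${}^3S_1$. Unlike the one-loop mixing, the two-loop mixing breaks spin symmetry and generates the $S$–$D$ operator.

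## 6 Some Applications

In the velocity counting of [2], the leading contributions to the decay of a state with orbital momentum $L$ come from operators with no factor of $p^2$. We isolate them by setting $p^2=0$ at fixed $z=\mathbf p\cdot\mathbf p'$.

With $y=\cosh\beta-1$ one has

$$\rho=\tfrac23y-\tfrac15y^2+\tfrac8{105}y^3+\dots,\quad h=\tfrac12y-\tfrac{77}{540}y^2+\tfrac{83}{1575}y^3+\dots,\quad u=2-\tfrac13\rho+\tfrac4{75}y^2+\dots$$

The curly bracket of (14) becomes

$$\begin{aligned}&-z\Big\{\frac{2a}3(1+a\kappa)\mathcal D+\frac{\alpha_s^2}3[\mathcal D,C]\Big\}-z^2\Big\{\frac a5+a^2\Big(\frac{\kappa_0}5+\frac{77C_A}{540}\Big)\Big\}C\\&-z^3\Big\{\Big[\frac{8a}{105}+a^2\Big(\frac{8\kappa_0}{105}+\frac{83C_A}{1575}\Big)\Big]\mathcal D+a^2\Big(\frac{4\pi^2}{105}-\frac4{225}\Big)[\mathcal D,C]\Big\}+\dots\end{aligned} \tag{19}$$

The term $z^j$ raises the orbital momentum by $j$ on both sides. Thus (15) and (19) contain the two-loop mixing among the leading operators for $P$-, $D$- and $F$-wave decays. For example, the octet $S$-wave operator mixes directly into the octet $D$ wave. It reaches the singlet $D$ wave only in two steps, even at two loops.

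To sum the logarithms, write $\gamma=a\gamma_1+a^2\gamma_2$ and $U(a,a')=(a/a')^{-2\gamma_1/\beta_0}$. At next-to-leading logarithmic accuracy,

$$K(\mu)=\Big[U(a_\mu,a_m)-\frac2{\beta_0}\int_{a_m}^{a_\mu}da\,U(a_\mu,a)\Big(\gamma_2-\frac{\beta_1}{4\beta_0}\gamma_1\Big)U(a,a_m)\Big]K(m), \tag{20}$$

where $\beta_1=\frac{34}3C_A^2-\frac{20}3C_AT_Fn_l-4C_FT_Fn_l$. Since $\gamma_1$ raises the dimension, $U$ is a polynomial in $\ln(a/a')$ at each order in $1/m$.

For the $P$-wave example of [1], put $\eta=a_\mu/a_m$, $\Delta_P=\Delta_1(P)$ and $\Delta_S=\Delta_8(S)$. Then

$$\begin{aligned}f_1(P;\mu)={}&f_1(P;m)\Big[1+\frac{4\pi^2}{\beta_0}\Delta_P(a_\mu-a_m)\Big]\\&+\frac{8C_F}{3N\beta_0}f_8(S;m)\Big\{\ln\eta+\Big(\kappa_+-\frac{\beta_1}{4\beta_0}\Big)(a_\mu-a_m)\\&\qquad+\frac{4\pi^2}{\beta_0}\big[(\Delta_Pa_\mu-\Delta_Sa_m)\ln\eta+(\Delta_S-\Delta_P)(a_\mu-a_m)\big]\Big\}.\end{aligned} \tag{21}$$

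The first term in the braces is the leading logarithm found in [1]. The corrections depend on $J$ through $\Delta_P$.

For $N=n_l=3$ we have $\kappa\simeq2.1$, $\kappa_+\simeq16.9$ and $\kappa_-\simeq-12.7$. The singlet–octet corrections are therefore large for charmonium. Their size comes from the $\pi^2$ in $W$, and to all orders in $1/m$ this term is the commutator $\frac12a^2\pi^2[\gamma_1,C]$. The rescaling $K\to\exp(\frac12\pi^2aC)K$ removes it from every entry and adds only the diagonal term $-\frac14\beta_0\alpha_s^2C$. The large correction can thus be absorbed into the normalization of the octet operators, simultaneously for all partial waves.

## 7 Comparison with previous approaches and conclusion

**One loop.** Up to the sign conventions of the operators, the one-loop part of (18) reproduces the entries $4$, $8/9$, $5/3$ and $-7/6$ of the matrix in [1]. Two entries differ.

- We find $-2C_F=-8/3$ where [1] has $-2$, in agreement with BBL.
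- We find no one-loop running of the total-momentum operator. Boost invariance ties its coefficient to one of dimension six.

**Currents.** Equation (15) agrees with the two-loop terms for the vector, pseudoscalar, scalar and axial currents [6,9], and contains the general-$L$ result of [7]. Leading octet channels were treated in [8]. The three-loop results of [9] go beyond ours for those four singlet diagonal entries, but do not address the mixing.

**Dipole transitions.** From (17),

$$18\kappa_+=(47+6\pi^2)C_A-10T_Fn_l,\qquad 18\kappa_-=(47-12\pi^2)C_A-10T_Fn_l.$$

These are the two-loop constants in the ultrasoft running of the singlet [10] and octet [11] static energies. The first comes from the chromoelectric correlator used for $P$-wave widths in [12]. Those calculations do not use (8), so the agreement tests both our even-part rule and the three-parton term. The entries of (14) with more derivatives are not determined by that correlator.

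**Positronium.** For $x=-1$ and $C_A=0$, the quantity $\alpha^2\Delta$ is a quantum defect:

$$n-\alpha^2\Delta=\frac{\alpha(1+2p^2)}{2E\sqrt{-p^2}}.$$

Writing $\Delta=\Delta^{(0)}+\Delta^{(1)}p^2$, this gives the coefficient $(11\Delta^{(0)}+2\Delta^{(1)})/16$ for the explicit $m\alpha^6/n^5$ term of a level. Without annihilation, the appendix yields:

| level | ${}^1S_0$ | ${}^3S_1$ | ${}^1P_1$ | ${}^3P_0$ | ${}^3P_1$ |
|---|---|---|---|---|---|
| $\Delta^{(0)}$ | $1$ | $1/3$ | $1/3$ | $2/3$ | $5/12$ |
| $\Delta^{(1)}$ | $1/6$ | $-1/6$ | $-3/10$ | $3/10$ | $-11/30$ |
| coefficient | $17/24$ | $5/24$ | $23/120$ | $119/240$ | $77/320$ |

All five coefficients agree with [17]. We know of no independent result for the $C_Ap^2$ terms or the $S$–$D$ entry of (16).

**Methods.** Two-loop eikonal poles at finite relative velocity were studied for quarkonium production, with a different Wilson-line geometry, by Nayak, Qiu and Sterman [18]. The general relation between scattering phases and anomalous dimensions is developed in [16]. The step added here is the separation (6)–(7), which turns these ingredients into the local mixing matrix for inclusive decays.

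In conclusion, eq. (14) extends the evolution of [1,2] from one loop to two, and from dimension eight to all dimensions. It is a closed equation for the coefficients of the four-quark derivative operators. We have not computed the running of the field-strength coefficients, nor $\Delta$ for unequal masses. At three loops an ultrasoft gluon can accompany two potential loops. Such graphs are even, and they would require a new calculation.

## APPENDIX

## A The One-Loop Phase Shift

### A.1 Scalar integrals

Choose $\mathbf p=(w,0,k)$ and $\mathbf p'=(-w,0,k)$, with scattering angle $\vartheta$. Define

$$\tau=w^2,\quad M^2=1+\tau,\quad P_{1,2}=(E,0,0,\pm k),\quad c=\frac{P_1\cdot P_2}{M^2},\quad s=\frac{2Ek}{M^2}=\sqrt{c^2-1}.$$

We have $\delta^{(2)}=p\,\langle{\rm Re}\,\mathcal A^{(2)}\rangle/(16\pi E)$, where $\mathcal A$ is the scattering amplitude and the brackets denote the partial-wave average. We therefore need the terms of ${\rm Re}\,\mathcal A^{(2)}$ that are odd in $p$ at fixed angle.

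The scalar boxes are proportional to $(b-i\pi)/\sinh b$, or to its analytic crossed counterpart, times functions of $\ln\tau$ and $1/\tau$. Their real parts are even, as are those of the bubbles. Only two kinds of integral contribute. With measure $d^4\ell/(2\pi)^4$, their relevant parts are:

- $-i/(64Mw)$ for the $t$-channel triangle with two gluons;
- $-i/(64Ep)$ for the $s$-channel triangle with two heavy lines.

Both are finite, so four-dimensional cuts suffice. Let $\mathcal C_t$ and $\mathcal C_s$ be their coefficients in $i\mathcal A^{(2)}/g_s^4$, each summed over the two triangles of that kind. Then

$$\Delta=-\frac1{32E}\Big\langle\frac p{Mw}\,\mathcal C_t+\frac1E\,\mathcal C_s\Big\rangle+\Delta_{\rm ann}. \tag{A1}$$

A triangle coefficient is the constant term of the triple cut at large loop momentum, averaged over the two branches [19].

### A.2 The $t$-channel triangles

Let the cut gluons carry momenta $q/2\pm\ell$, with $q=p_1-p_3$, $\ell\cdot q=0$ and $\ell^2=\tau$. The colour-ordered Compton amplitude on the first line is $n/(2\tau-2\ell\cdot P_1)$. Its numerator is $n=-(1\pm\gamma_5)$ for equal helicities and $n=2(\varepsilon\cdot P_1)\,\gamma\cdot\varepsilon$ for opposite helicities.

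Sewing two such amplitudes and cutting the first heavy line gives

$$\frac{\mathcal S}{2\tau}\Big[\frac{x^2}{1+y}+\frac{x^2+xC_A/2}{1-y}\Big],\qquad y=\frac{\ell\cdot P_2}\tau,$$
$$\tfrac12\mathcal S=1\otimes1-\gamma_5\otimes\gamma_5+(P_1\cdot P_2)_T\,\gamma_T^\mu\otimes\gamma_{T\mu}+(\gamma\cdot P_2)_T\otimes(\gamma\cdot P_1)_T-(\gamma\cdot P_1)_T\otimes(\gamma\cdot P_2)_T. \tag{A2}$$

The label $T$ means transverse to $q$ and $\ell$.

With $\hat n=(0,0,1,0)$ and $\hat e=(k,0,0,E)/M$, the spinor bilinears of the first line are

$$\bar uu=2MR,\qquad \bar u\gamma_5u=2w\sigma_1,\qquad \bar u\gamma u=2R\Big(\frac{P_1}M+iw\sigma_2\hat e\Big)-2iw\sigma_3\hat n.$$

Here $R=e^{-i\omega\sigma_2}$ and $\sin\omega=kw/[M(E+1)]$. For the second line, denoted by primes, reverse the signs of $k$ and $w$.

On the triple cut,

$$\ell=\tau\Big[\frac{P_1}{M^2}+\frac{X\hat e+Y\hat n}M\Big],\qquad X^2+Y^2=-\frac1\tau,$$

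so that $y=c+sX$. Terms odd in $Y$ cancel between the branches. With $\nu=c-\tau sX$ and $\zeta=s+cX$, the remaining terms are

$$\tfrac18\mathcal S=RR'\big[n_0+iw(n_1\sigma_2+n_2\sigma_2')-\tau n_3\sigma_2\sigma_2'\big]+\tau n_4\sigma_3\sigma_3'+\tau\sigma_1\sigma_1',$$
$$\begin{aligned}n_0&=\tau+(2\nu^2+\tau y^2)/M^2,& n_1&=2s\nu+\tau X(y\nu/M^2+yc-1),\\ n_2&=2s\nu-\tau\zeta(\nu/M^2-sX),& n_3&=\nu(c+\tau X\zeta/M^2)+M^2s^2-\tau s(\zeta-Xy),\\ n_4&=\tau\nu(X^2-1)/M^2.\end{aligned} \tag{A3}$$

To extract the constant term, divide these polynomials in $X$ by $1\pm y$ and keep the quotient. Then replace $X\to0$ and $X^2\to-1/(2\tau)$. Adding the mirror triangle gives

$$\mathcal C_t=4\big[x^2T_+-(x^2+\tfrac12xC_A)T_-\big],$$
$$T_\pm=RR'\big[A_\pm+iwB_\pm(\sigma_2+\sigma_2')-\tau F_\pm\sigma_2\sigma_2'\big]+\tau H_\pm\sigma_3\sigma_3',$$
$$\begin{aligned}M^2A_\pm&=-4c-2(1+2\tau)(c\pm1),& M^2B_\pm&=-\frac{c\pm1}s\Big[(3+4\tau)c+\frac32(c\mp1)\Big],\\ M^2F_\pm&=c-\frac{2(2M^2c^2-1)}{c\mp1},& M^2H_\pm&=1-\frac{2(c\pm2\tau)}{c\mp1}.\end{aligned} \tag{A4}$$

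### A.3 The $s$-channel triangles

Let $4V(\mathbf p',\mathbf p)=\bar u\gamma^\mu u\;\bar u\gamma_\mu u$. The triple cut is

$$-16x^2\,\frac{V(\mathbf p',\mathbf l)V(\mathbf l,\mathbf p)}{(\mathbf l-\mathbf p')^2},\qquad \mathbf l=\mathbf p+\lambda(\mathbf e_\perp\pm i\hat{\mathbf n}).$$

Here $\mathbf e_\perp$ is the unit vector orthogonal to $\mathbf p$ in the scattering plane, pointing towards $\mathbf p'$. The denominator equals $4\tau-2\lambda p\sin\vartheta$.

For spin singlets $V=1+2p^2$ is constant, so $\mathcal C_s=0$. For triplets, in the Cartesian spin basis,

$$V=L_{p'}L_p+\mathbf p\cdot\mathbf p'-\mathbf p\,\mathbf p'^T+2\,\mathbf p'\mathbf p^T,\qquad L_p=E-\frac{\mathbf p\,\mathbf p^T}{E+1}.$$

Refer columns to the frame $(\hat{\mathbf p},\mathbf e_\perp,\hat{\mathbf n})$, and rows to the same frame rotated to $\hat{\mathbf p}'$. Averaged over the two branches, the product $VV$ is a constant plus $\lambda p\sin\vartheta\,N_1+\lambda^2N_2$, where

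$$N_1=\begin{pmatrix}1&2E\tan\frac\vartheta2\\-E\tan\frac\vartheta2&2E^2\end{pmatrix}\oplus(1+2p^2),\qquad N_2=\begin{pmatrix}0&-E\sin\vartheta\\0&p^2-E^2\cos\vartheta\end{pmatrix}\oplus(E^2-p^2\cos\vartheta).$$

The two triangles contribute equally, and their sum is

$$\mathcal C_s=16x^2\Big[N_1+\frac{N_2}{1+\cos\vartheta}\Big]. \tag{A5}$$

Its singularity at $\vartheta=\pi$ cancels that of $T_+$ in (A1). The remaining factor $1/w$ is integrable, so $\Delta$ is finite.

### A.4 One-gluon annihilation

In the octet ${}^3S_1$–${}^3D_1$ channel, annihilation contributes the tree-level phase shift $-(\alpha_sT_Fp/2E)\,vv^T$, with

$$v=\tfrac13\big(2+1/E,\ \sqrt2\,(1/E-1)\big).$$

The only odd real correction comes from the $s$-channel triangle at either vertex. Each multiplies the amplitude by $-\pi\alpha_sx(1+2p^2)/(4Ep)$. Thus

$$\Delta_{\rm ann}=xT_F\,\frac{1+2p^2}{2E^2}\,vv^T. \tag{A6}$$

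### A.5 Projection onto $S$ waves

On the spin singlet, $\sigma_i\sigma_i'=-1$ for each $i$ and $\sigma_2+\sigma_2'=0$. On the triplet, $\sigma_i\sigma_i'=1-2|i\rangle\langle i|$. For a triplet matrix $O$, the $S$-wave projection is $\frac13{\rm tr}\,O$ and the $S$–$D$ projection is ${\rm tr}[(3\hat{\mathbf p}'\hat{\mathbf p}'^T-1)O]/(3\sqrt2)$.

With $r=\sin(\vartheta/2)$, and through order $p^2$ in $T_\pm$, one finds:

| | $T_+$ | $T_-$ | $\langle\mathcal C_s\rangle/16x^2$ |
|---|---|---|---|
| ${}^1S_0$ | $-8-12k^2-6\tau$ | $-4-12k^2+4\tau$ | $0$ |
| ${}^3S_1$ | $-8-12k^2-2\tau$ | $-4-12k^2+4\tau$ | $(3E^2+2E-1)/3$ |
| $S$–$D$ | $\sqrt2\,[r^2+\tau(2+r^2)]$ | $0$ | $\sqrt2\,(1+E-3E^2)/6$ |

Insert these in (A1), using $\tau=p^2r^2$, $k^2=p^2-\tau$ and $\langle r^j\rangle=2/(j+2)$. The result is (16).

In the $S$–$D$ entry, the terms $\mp\sqrt2\,x^2/12$ of order $p^0$ cancel between the two kinds of triangle. This cancellation is necessary for the counterterm to be local, and provides a further check.
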